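# Affine noncommutative projective schemes: structure, classification, and an example that comes from no quiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith proved that QGr kQ is the module category of an ultramatricial algebra for every finite quiver Q. We determine when QGr A is a module category, for an arbitrary finitely generated graded algebra A with finite-dimensional components. We classify the resulting categories together with their twist functors. Quivers account for exactly the ultramatricial ones, but not for all the von Neumann regular ones. For monomial algebras with arbitrarily many relations we give a combinatorial criterion.

## 1. Introduction

Let k be a field. A *graded algebra* means a finitely generated ℕ-graded k-algebra A with dim A₀ < ∞. The zero algebra is allowed. No noetherian or coherence hypothesis is made.

Let Gr A be the category of ℤ-graded right A-modules. A module is *torsion* if it is the sum of its finite-dimensional submodules. Let π: Gr A → QGr A be the quotient by the torsion modules, and put 𝒪 = πA.

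Equivalences are k-linear. An equivalence is *twist-preserving* if it commutes with the degree shift (1) up to natural isomorphism. An algebra is *ultramatricial* if it is the direct limit of a sequence of finite products of matrix algebras over k.

### Previous results

- Smith [S1] proved that QGr kQ ≃ Mod S(Q) with S(Q) ultramatricial.
- Holdaway and Smith [HS] proved that QGr A ≃ QGr kQ for some Q when A is a finitely presented monomial algebra. Holdaway and Sisodia [HSi] allowed generators of arbitrary positive degree.
- Chen and Wang [CW] studied a bimodule that is finitely generated projective on one side. They identified the stabilization of a module category under tensoring with this bimodule with a category of graded modules over a Leavitt ring.
- Bilich and Dor-On [BD] proved that the Leavitt path algebras of finite quivers without sinks or sources are graded Morita equivalent if and only if the adjacency matrices are strong shift equivalent. By [S1], this classifies the categories QGr kQ with their twists.
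- Kanda [K] proved that the category of quasi-coherent sheaves on a divisorial noetherian scheme has exact products only if the scheme is affine.

The noncommutative results above all start from a particular family of algebras. Here we treat all graded algebras.

### Results

A *pair* (B,M) consists of a finite-dimensional algebra B and a finite-dimensional B-bimodule M that is projective as a right module. Write Mⁿ for the n-th tensor power of M over B, and put

$$T_B(M)=\bigoplus_{n\ge0}M^n,\qquad S(B,M)=\varinjlim_n \operatorname{End}_B(M^n).$$

The endomorphisms are those of right modules, and the transition maps are f ↦ f⊗1_M. A quiver Q with r vertices gives the pair (kʳ, kQ₁), for which these algebras are kQ and, up to left–right conventions, S(Q).

**Theorem A (structure).** *For a graded algebra A the following are equivalent.*

1. *QGr A ≃ Mod R for some algebra R.*
2. *QGr A has enough projectives.*
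3. *Products in QGr A are exact.*
4. *There is a twist-preserving equivalence QGr A ≃ QGr T_B(M) for some pair (B,M).*

*In case (4) one may take R = S(B,M).*

*Suppose that A is generated by A₀ and A₁, and let Ā be A modulo its torsion ideal. Then (1)–(4) are also equivalent to:*

5. *For some n,m ≥ 0 there is a homomorphism of graded right A-modules*
$$g:A_n\otimes_k\bar A_{\ge m+1}\longrightarrow A_{n+1}\otimes_k\bar A_{\ge m}$$
*that commutes with the multiplication maps to Ā.*

Call pairs (B,M) and (B′,M′) *elementarily equivalent* if there are bimodule isomorphisms

$$M\cong U\otimes_{B'}W,\qquad M'\cong W\otimes_BU$$

for some finite-dimensional bimodules ${}_BU_{B'}$ and ${}_{B'}W_B$ that are projective as right modules. *Strong shift equivalence*, written ∼, is the equivalence relation this generates.

**Theorem B (classification).** *There is a twist-preserving equivalence QGr T_B(M) ≃ QGr T_{B′}(M′) if and only if (B,M) ∼ (B′,M′).*

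**Theorem C (the range of Smith's theorem).**

1. *For a graded algebra A, the category QGr A is equivalent to the module category of an ultramatricial algebra if and only if QGr A ≃ QGr kQ for some finite quiver Q.*
2. *Over every field there is a connected quadratic algebra A on 126 generators such that QGr A ≃ Mod R with R simple and von Neumann regular, but QGr A is not equivalent to QGr kQ for any finite quiver Q.*

In the example in (2), every short exact sequence of finitely presented objects splits, just as for quivers. Moreover K₀(R) ≅ ℤ[1/28] as an ordered group, just as for the free algebra on 28 generators.

For the last theorem, let 𝓕 be any set of nonempty words in a finite alphabet. Let Ω_𝓕 be the set of right-infinite words with no factor in 𝓕, and let σ delete the first letter. A set of infinite words has *finite type* if it equals Ω_𝓕 for some finite 𝓕.

**Theorem D (monomial algebras).** *For A = k⟨x₁,…,x_g⟩/(𝓕), with generators of degree one, the following are equivalent.*

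1. *QGr A is a module category.*
2. *QGr A ≃ QGr kQ for some finite quiver Q.*
3. *σⁿΩ_𝓕 has finite type for some n ≥ 0.*

### What is new

In Theorem A, the implication (4)⇒(1) is a direct extension of Smith's theorem and is close to [CW]. The new content is that exactness of products alone forces (4), together with the criterion (5).

Theorem B extends the classification of [BD], in its k-linear form, from quivers to every QGr A that is a module category. Its proof adapts their chains of intersected subalgebras. The easy direction follows the idea of [S2]. Theorems C(1) and D give converses to the results of [S1] and [HS].

I do not claim that the existence of regular, locally finite-dimensional, non-ultramatricial algebras is new; I recall such examples being attributed to Menal and Raphael. The point of Theorem C(2) is that one arises from a quadratic algebra. I do not know whether the equivalence in Theorem C(1) can always be chosen twist-preserving.

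## 2. Preliminaries

We use the standard facts on quotient categories from [Ga]. The category QGr A is a Grothendieck category generated by the objects 𝒪(i). The functor π is exact and preserves direct sums. Every short exact sequence in QGr A is isomorphic to the image of one in Gr A.

Write τN for the torsion submodule of N. Write add Y for the category of summands of finite direct sums of copies of Y. Define an exact functor on Gr A by

$$tN=N_{\ge1}(1),\qquad\text{so that}\qquad \pi(tN)\cong(\pi N)(1).$$

If N is finitely generated, then each $N_{\ge n}$ is finitely generated and has finite codimension in N.

Call an object of QGr A *finite* if it is isomorphic to πN with N finitely generated. We may take N torsion-free. Quotients of finite objects are finite.

An element a ∈ N_j defines a morphism λ_a: 𝒪(−j) → πN. Taking generators of $N_{\ge n}$ shows that, for every n, a finite object is a quotient of a finite sum of objects 𝒪(−j) with j ≥ n.

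**Lemma 1.** *Let N be finitely generated and let N′ be any graded module.*

(a) *If N′ is torsion-free, or if $N_{\ge n}$ is projective for all n ≥ 0, then*
$$\operatorname{Hom}(\pi N,\pi N')=\varinjlim_n\operatorname{Hom}(t^nN,t^nN').$$

(b) *Hom(πN,−) preserves direct sums, and every element of End(πN) is algebraic over k.*

(c) *If q: Y → πN is an epimorphism, then λ_a factors through q for all homogeneous a of sufficiently large degree.*

*Proof.* (a) Every submodule of N with torsion quotient contains some $N_{\ge n}$. Hence

$$\operatorname{Hom}(\pi N,\pi N')=\varinjlim\operatorname{Hom}(N_{\ge n},N'/\tau N').$$

This settles the torsion-free case. A map $N_{\ge n}\to\tau N'$ has finite-dimensional image, so it vanishes in large degrees. Thus $\varinjlim\operatorname{Hom}(N_{\ge n},\tau N')=0$, and the projective case follows by exactness.

(b) Apply (a) with torsion-free modules. Each tⁿN is finitely generated, so Hom(tⁿN,−) preserves direct sums and End(tⁿN) is finite-dimensional.

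(c) Represent q by a module map f: Y′ → N/τN with πY′ ≅ Y. Its cokernel is finitely generated and torsion. So f is surjective in large degrees. ∎

For an object P, define the graded algebra

$$\Gamma(P)=\bigoplus_{i\in\mathbb Z}\operatorname{Hom}(P,P(i)),\qquad f\cdot g=f(j)\circ g\quad(\deg g=j).$$

Up to isomorphism it is unchanged by twisting P or by applying a twist-preserving equivalence. Suppose that $X=X_{\ge0}$ is finitely generated and satisfies one of the two hypotheses of Lemma 1(a). Then

$$\Gamma(\pi X)_i=\varinjlim_n\operatorname{Hom}(t^nX,t^{n+i}X),\tag{2.1}$$

with multiplication given by composition of representatives.

A *progenerator* is a projective generator P such that Hom(P,−) preserves direct sums. For such P, the Gabriel–Mitchell theorem says that Hom(P,−) is an equivalence QGr A ≃ Mod End(P).

All the P(i) are then progenerators, so add P(i) = add P and Γ(P) is strongly graded. By Dade's theorem [D, Thm. 2.8], taking the degree-zero part is an equivalence Gr Γ(P) ≃ Mod End(P). Therefore

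$$\bigoplus_i\operatorname{Hom}(P,-(i)):\operatorname{QGr}A\longrightarrow\operatorname{Gr}\Gamma(P)\tag{2.2}$$

is a twist-preserving equivalence.

## 3. Proof of Theorem A

### 3.1. Objects stable under the twist

**Lemma 2.** *Let P be a finite object with P(1) ∈ add P.*

(a) *There is a finitely generated torsion-free module $X=X_{\ge0}$ with tX ∈ add X and πX ≅ P(n) for some n.*

(b) *add P(i) = add P for every i ∈ ℤ.*

*Proof.* Write P = πN with N finitely generated and torsion-free. The identity of P(1) factors through some Pʳ. By Lemma 1(a), for large n the identity of $t^{n+1}N$ factors through $(t^nN)^r$. Take X = tⁿN. This proves (a).

We now have add X ⊇ add tX ⊇ add t²X ⊇ ⋯. Since End X is finite-dimensional, add X is a Krull–Schmidt category with finitely many indecomposables. So the chain stabilizes. Applying π gives add P(j) = add P(j+1) for some j. Twisting gives this equality for all j. ∎

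Let (B,M) be a pair and T = T_B(M). Let F = −⊗_B M, viewed as an endofunctor of the category proj B of finitely generated projective right B-modules. For K ∈ proj B put $\widetilde K=\pi(K\otimes_BT)$.

The functor −⊗_B T is fully faithful from proj B to Gr T, and t(K⊗T) = FK⊗T is projective. Thus $\widetilde{FK}\cong\widetilde K(1)$, and Lemma 1(a) gives

$$\operatorname{Hom}(\widetilde K,\widetilde L)=\varinjlim\operatorname{Hom}_B(F^nK,F^nL),\qquad \Gamma(\widetilde K)_i=\varinjlim\operatorname{Hom}_B(F^nK,F^{n+i}K).\tag{3.1}$$

**Proposition 3.** *In QGr T the object 𝒪 is a progenerator, with endomorphism algebra S(B,M). Every object of add 𝒪 is isomorphic to $\widetilde K(-n)$ for some K ∈ proj B and n ≥ 0.*

*Proof.* By Lemma 1(a), Hom(𝒪,πN) is the direct limit of the spaces Hom(tⁿT,tⁿN). This is exact in N, so 𝒪 is projective.

We have $\mathcal O(1)\cong\widetilde M\in\operatorname{add}\mathcal O$. By Lemma 2(b), every 𝒪(i) lies in add 𝒪, so 𝒪 is a generator. By Lemma 1(b) it is a progenerator, and (3.1) identifies its endomorphism algebra.

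An idempotent of End(𝒪ʳ) is represented by an idempotent of some End_B(FⁿBʳ). If the latter has image K, then the former has image $\widetilde K(-n)$. ∎

**Proposition 4.** *If QGr A has a finite progenerator P, then condition (4) of Theorem A holds.*

*Proof.* Choose X as in Lemma 2(a). Define

$$T=\bigoplus_{i\ge0}\operatorname{Hom}(X,t^iX),\qquad f\cdot g=t^j(f)\circ g\quad(g\in T_j).$$

Put B = T₀ and M = T₁. Both are finite-dimensional, and M is right projective because tX ∈ add X.

Consider the natural map

$$\operatorname{Hom}(X,Y)\otimes_BM\longrightarrow\operatorname{Hom}(X,tY),\qquad f\otimes g\mapsto t(f)\circ g.$$

It is bijective for Y = X, and hence for all Y ∈ add X. Taking Y = tⁱX shows that T = T_B(M).

For $Y=Y_{\ge0}$, let ΦY be the graded right T-module $\bigoplus_{i\ge0}\operatorname{Hom}(X,t^iY)$. Then ΦX = T and Φt = tΦ. The functor Φ is fully faithful on add X, because it identifies End X with $B=\operatorname{End}_{\operatorname{Gr}T}(T)$.

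All tⁿX lie in add X. So (2.1) gives graded algebra isomorphisms Γ(P) ≅ Γ(πX) ≅ Γ(πT). Now apply (2.2) to P and to the progenerator πT of QGr T. ∎

### 3.2. Constructing a progenerator

Call a morphism Z → Y *liftable* if it factors through every epimorphism onto Y. Liftable morphisms are closed under twisting and precomposition. They are also closed under finite direct sums: pull an epimorphism onto Y₁⊕Y₂ back to each summand.

For each n choose finitely many homogeneous generators a of the right ideal $A_{\ge n}$. The morphisms λ_a form an epimorphism

$$p_n:Z_n\longrightarrow\mathcal O,$$

where Z_n is a finite sum of twists of 𝒪. By Lemma 1(c),

$$\text{for every epimorphism } q \text{ onto }\mathcal O,\ \ p_n\text{ factors through }q\text{ for all large }n.\tag{3.2}$$

**Lemma 5.** *If products are exact, then some p_n is liftable.*

*Proof.* The morphism ∏p_j: ∏Z_j → ∏𝒪 is an epimorphism. Its pullback along the diagonal 𝒪 → ∏𝒪 is an epimorphism q onto 𝒪 that factors through every p_j. By (3.2), some p_n factors through q, and hence through every p_j. By (3.2) again, this p_n is liftable. ∎

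**Lemma 6.** *If some p_n is liftable, then QGr A has a finite progenerator.*

*Proof.* Write p: Z → 𝒪 for this morphism. Since Z is a finite sum of twists of 𝒪, a sum of twists of p is a liftable epimorphism q: Z′ → Z.

As pq is an epimorphism, there is h: Z → Z′ with p = pqh. The endomorphism u = qh of Z is liftable and satisfies pu = p.

By Lemma 1(b), we have $u^a\nu(u)=0$ for some a ≥ 1 and some ν ∈ k[z] with ν(0) ≠ 0. Choose ε ∈ k[z] with

$$\varepsilon\equiv0\pmod{z^a},\qquad \varepsilon\equiv1\pmod{(z-1)\nu}.$$

Then e = ε(u) is idempotent. It is liftable because z divides ε. Also pe = ε(1)p = p.

Let P₀ be the image of e. It is finite, and p restricts to an epimorphism P₀ → 𝒪. Given an epimorphism f: Y → P₀, lift e through

$$f\oplus1:Y\oplus\ker e\longrightarrow P_0\oplus\ker e=Z.$$

Restricting the lift to P₀ and projecting to Y gives a section of f. Hence P₀ is projective.

For some r ≥ 1, the object P₀ is a quotient of a finite sum of objects 𝒪(−j) with 1 ≤ j ≤ r. Put

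$$P=P_0(-1)\oplus\cdots\oplus P_0(-r).$$

Then P₀ is a projective quotient of a finite sum of copies of P, so P₀ ∈ add P. It follows that P(1) ∈ add P.

By Lemma 2(b), every P₀(i) lies in add P. Since P₀(i) maps onto 𝒪(i), the finite projective object P is a generator. By Lemma 1(b) it is a progenerator. ∎

### 3.3. Conclusion of the proof

The implication (1)⇒(2) is clear. For (2)⇒(3), every morphism from a projective object lifts through a product of epimorphisms. If there are enough projectives, such a product is therefore an epimorphism. Lemmas 5 and 6 and Proposition 4 give (3)⇒(4). Proposition 3 gives (4)⇒(1), with R = S(B,M).

Now let A be generated by A₀ and A₁. We may take Z_n = π(A_n⊗_k Ā), with p_n induced by multiplication. By Lemma 1(a), condition (5) says exactly that p_n factors through p_{n+1} for some n. So (3)⇒(5) by Lemma 5.

Conversely, suppose that p_n factors through p_{n+1}. Let b ∈ A_j and a ∈ A_n. Then λ_{ba} = λ_b∘λ_a(−j) factors through λ_b∘p_{n+1}(−j). The components of the latter have the form λ_{ba′} with a′ ∈ A_{n+1}, so it factors through p_{n+j+1}.

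Since A_{n+j} = A_jA_n, it follows that p_{n+j} factors through p_{n+j+1} for every j ≥ 0. By (3.2), p_n is liftable. Lemma 6 gives (1). ∎

We record a noncommutative counterpart of Kanda's theorem.

**Corollary 7.** *If A is right noetherian and dim A_n is unbounded, then products in QGr A are not exact.*

*Proof.* Suppose they are exact. Take a finite progenerator and a module X as in Lemma 2(a).

The module $t^nX=X_{\ge n}(n)$ is a direct sum of indecomposables from a fixed finite list. The number of summands is at most the uniform dimension of the noetherian module X. Hence dim X_n = dim (tⁿX)₀ is bounded.

Since 𝒪 is a quotient of some (πX)ʳ and τA is finite-dimensional, we have dim A_n ≤ r dim X_n for large n. This is a contradiction. ∎

## 4. Proof of Theorem B

### 4.1. Sufficiency

Let U and W give an elementary equivalence. Put Φ = −⊗_B U and Ψ = −⊗_{B′}W, so that F ≅ ΨΦ and F′ ≅ ΦΨ.

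Applying Φ and Ψ alternately interlaces the direct systems in (3.1) for B ∈ proj B and for U = ΦB ∈ proj B′. This respects composition, so $\Gamma(\widetilde B)\cong\Gamma(\widetilde U)$.

Since W is right projective, M′ = ΦW lies in add U. Thus $\operatorname{add}\widetilde U$ contains the progenerator $\widetilde{M'}$, and $\widetilde U$ is a progenerator. Now apply (2.2).

### 4.2. Frames

Let Γ be a ℤ-graded algebra, and put R = Γ₀. Suppose that finitely many elements x_i ∈ Γ₁ and y_i ∈ Γ₋₁ satisfy Σx_iy_i = 1.

Call a finite-dimensional unital subalgebra D ⊆ R *stable* if y_iDx_j ⊆ D for all i,j. For stable D put N_D = Σx_iD. For d ∈ D and z ∈ N_D we have

$$dx_j=\sum_ix_i(y_idx_j),\qquad z=\sum_ix_i(y_iz),\qquad y_iz\in D.\tag{4.1}$$

So N_D is a D-bimodule with a right dual basis, and (D,N_D) is a pair.

Given a stable subalgebra D₀, define

$$D_{m+1}=\{r\in R: y_irx_j\in D_m\text{ for all }i,j\}.$$

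By induction, using Σx_iy_i = 1, these form an increasing chain of stable subalgebras. They are finite-dimensional because $D_{m+1}\subseteq\sum x_iD_my_j$.

Call (x,y,D₀) a *frame* if R = ⋃D_m. Its *pair* is $(D_0,N_{D_0})$.

**Lemma 8.** *The pairs of any two frames of Γ are strong shift equivalent.*

*Proof.* First fix one frame and a stable subalgebra D ⊇ D₀. We show that $(D,N_D)\sim(D_0,N_{D_0})$.

As in [BD], consider the chain D∩D_m. It starts at D₀ and reaches D after finitely many steps. Consecutive terms E ⊆ E′ satisfy y_iE′x_j ⊆ E. By (4.1), N_E is an E′–E-bimodule.

Multiplication $N_E\otimes_EE'\to N_{E'}$ is an isomorphism, with inverse z ↦ Σx_i⊗y_iz. Also $E'\otimes_{E'}N_E=N_E$. Thus U = E′ and W = N_E give an elementary equivalence between (E,N_E) and (E′,N_{E′}).

Now let (x′,y′,D′₀) be a second frame. Choose n so large that D = D′_n contains D₀ and all the elements y_ix′_a and y′_ax_i. For d ∈ D,

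$$y_idx_j=\sum_{a,b}(y_ix'_a)(y'_adx'_b)(y'_bx_j)\in D.$$

So D is stable for both frames. Moreover Σx_iD = Σx′_aD, since x_i = Σx′_a(y′_ax_i) and symmetrically. By the first part, both pairs are strong shift equivalent to (D,N_D). ∎

**Lemma 9.** *If P is any progenerator of QGr T_B(M), then Γ(P) has a frame whose pair is strong shift equivalent to (B,M).*

*Proof.* **Step 1: changing the projective module.** Call K ∈ proj B *invariant* if FK ∈ add K. An invariant K gives a pair

$$(B_K,M_K)=(\operatorname{End}K,\operatorname{Hom}(K,FK)),$$

with B_K acting on the left through F. For K = B this is (B,M).

Suppose that K and L are invariant, L ∈ add K and FK ∈ add L. Put U = Hom(K,L) and W = Hom(L,FK). These are right projective over B_K and B_L respectively. The maps

$$U\otimes_{B_K}W\to M_L,\ \ u\otimes w\mapsto F(u)w,\qquad\quad W\otimes_{B_L}U\to M_K,\ \ w\otimes u\mapsto wu$$

are bimodule isomorphisms. For the first this follows by additivity from L ∈ add K, and for the second from FK ∈ add L. So the two pairs are elementarily equivalent.

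Apply this along the sequence B, FB, …, FᵐB, K. We obtain (B_K,M_K) ∼ (B,M) whenever add K = add FᵐB.

By Proposition 3, some twist of P is isomorphic to $\widetilde L$ with L ∈ proj B. Since $\mathcal O\in\operatorname{add}\widetilde L$, formula (3.1) gives FᵐB ∈ add FᵐL for large m. Also FᵐL ∈ add FᵐB. Hence K = FᵐL is invariant, $\Gamma(P)\cong\Gamma(\widetilde K)$, and (B_K,M_K) ∼ (B,M).

**Step 2: the frame.** Choose maps x_i: K → FK and y_i: FK → K with Σx_iy_i = 1. By (3.1), they define elements of degrees 1 and −1 in $\Gamma(\widetilde K)$.

For $f\in\operatorname{End}(F^{m+1}K)$, the element y_ifx_j is represented by

$$F^m(y_i)\circ f\circ F^m(x_j)\in\operatorname{End}(F^mK).$$

Hence the image D₀ of B_K is stable, and D_m contains the image of End(FᵐK). So (x,y,D₀) is a frame.

Let I be the kernel of B_K → D₀. The identity z = Σx_i(y_iz) shows that the surjection $M_K\to N_{D_0}$ has kernel M_KI.

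**Step 3: removing the kernel.** Put I_j = {f ∈ B_K : Fʲf = 0}. Then I₀ = 0, and I_j = I for large j.

If f ∈ I_{j+1}, then y_iF(f)x_l ∈ I_j for all i,l. Hence $I_{j+1}M_K\subseteq M_KI_j$. The bimodules

$$U=B_K/I_{j+1},\qquad W=M_K/M_KI_j$$

therefore give an elementary equivalence between $(B_K/I_j,\,M_K/M_KI_j)$ and $(B_K/I_{j+1},\,M_K/M_KI_{j+1})$. Thus $(B_K,M_K)\sim(D_0,N_{D_0})$. ∎

### 4.3. Necessity

Under a twist-preserving equivalence, the object 𝒪′ of QGr T_{B′}(M′) corresponds to a progenerator P of QGr T_B(M), and Γ(P) ≅ Γ(𝒪′). By Lemma 9, this graded algebra has a frame with pair ∼ (B,M) and a frame with pair ∼ (B′,M′). Lemma 8 finishes the proof. ∎

Let C(B,M) be the nonnegative integer matrix of F on the indecomposable projective B-modules. An elementary equivalence gives factorizations C(B,M) = C₁C₂ and C(B′,M′) = C₂C₁ over ℕ. So the strong shift equivalence class of this matrix is an invariant of (QGr A,(1)). For quivers it is the invariant of [BD].

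## 5. Proof of Theorem C

### 5.1. Part (1)

The "if" direction is Smith's theorem. Conversely, let QGr A ≃ Mod R with R ultramatricial, and choose (B,M) by Theorem A.

The finitely generated projective R-modules correspond to the objects of add 𝒪 in QGr T_B(M). By (3.1), $\widetilde K\cong\widetilde L$ if and only if FⁿK ≅ FⁿL for large n. Together with Proposition 3, this identifies the monoid of their isomorphism classes with

$$\varinjlim\big(\mathbb N^r\xrightarrow{C}\mathbb N^r\xrightarrow{C}\cdots\big),\qquad C=C(B,M).\tag{5.1}$$

Choose a quiver Q with C(kʳ,kQ₁) = C. Then R and S(kʳ,kQ₁) are ultramatricial algebras with isomorphic ordered K₀-groups. Such algebras are Morita equivalent by Elliott's theorem; see [Go, Ch. 15] or the last proof in [S1]. Hence QGr A ≃ QGr kQ. ∎

### 5.2. Two tests

In the rest of this section, B-modules are finite-dimensional left modules unless stated otherwise.

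Let ξ: 0 → U → E → V → 0 be exact. Say that a submodule V′ ⊆ V *lifts in ξ* if its inclusion factors through E → V.

For a pair (B,M), let G be the exact functor M⊗_B−. Let J be the radical of B, and let ξ₀ be the sequence 0 → J → B → B/J → 0.

**Lemma 10.**

(a) *If S(B,M) is ultramatricial, then Gⁿξ₀ splits for some n.*

(b) *Suppose that for every d there is an n such that all submodules of dimension at most d lift in Gⁿξ₀. Then S(B,M) is von Neumann regular.*

*Proof.* (a) The image of B in S(B,M) lies in a finite-dimensional semisimple subalgebra D. For large n, the inclusion of D lifts to an algebra map D → End_B(Mⁿ). After increasing n, its composite with B → D is the left action of B on Mⁿ. Then Mⁿ⊗_B ξ₀ is an exact sequence of D-modules. It splits over D, and hence over B.

(b) Let Y be a finite-dimensional right B-module, presented by a matrix φ: Bᵃ → Bᵇ. For a left module V we have Y⊗_B V = coker(φ: Vᵃ → Vᵇ).

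Choose n for d = a·dim B, and write Gⁿξ₀ as 0 → U → E → V → 0. The coordinates of any element of ker(φ|Vᵃ) generate a submodule of dimension at most d, and this submodule lifts. Therefore ker(φ|Eᵃ) → ker(φ|Vᵃ) is surjective.

By the snake lemma, Y⊗U → Y⊗E is injective. This says that

$$\operatorname{Tor}_1^B(Y\otimes_BM^n,\,B/J)=0.$$

So Y⊗_B Mⁿ is projective.

Apply this to Y = coker f, for f ∈ End_B(Mʲ). The endomorphism f⊗1 of the projective module $M^{j+n}$ has projective cokernel. Its image and kernel are therefore direct summands, so (f⊗1)h(f⊗1) = f⊗1 for some h. ∎

We now construct a functor G for which Gⁿξ₀ never splits, although larger and larger submodules lift. We combine a standard kind of embedding from the theory of wild algebras with the reflection functors of [BGP]. The motivation is Kerner's observation that, over a wild hereditary algebra, a fixed regular module has no nonzero maps to the high inverse Auslander–Reiten translates of another regular module. The proof below does not use that result.

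### 5.3. The construction

Let B be the five-dimensional path algebra of the quiver with two vertices and three parallel arrows. A left B-module is a representation

$$V=(V_1,V_2;\ \alpha_1,\alpha_2,\alpha_3:V_1\to V_2).$$

Representations with V₁ = 0 are projective. Every representation Y is the direct sum of such a representation and the subrepresentation Y° generated by Y₁. So a submodule Y lifts in a given sequence if and only if Y° does.

For an exact sequence ξ ending in V, put

$$\ell(\xi)=\min\{\dim Y_1: Y\subseteq V\text{ does not lift in }\xi\}\in\{1,2,\dots,\infty\}.$$

For c ≥ 1, call V *c-expanding* if dim Y₂ ≥ c·dim Y₁ for every subrepresentation Y of V.

**The functor H.** Put W = V₁³ ⊕ V₂ and HV = (W,W; 1,a,b), where

$$a(v_1,v_2,v_3,w)=(v_2,v_3,v_1,0),\qquad b(v_1,v_2,v_3,w)=\Big(v_1,0,0,\sum_i\alpha_iv_i\Big).$$

**Lemma 11.** *The functor H is exact and fully faithful. Every HV is 1-expanding, and ℓ(Hξ) ≥ ℓ(ξ)/3.*

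*Proof.* Exactness is clear. The module HV is 1-expanding because its first arrow is the identity.

A morphism between two modules of the form HV is a linear map f commuting with a and b. The operator a³ is the projection onto V₁³. On this summand, a and a³b generate M₃(k). So f = (f₁,f₁,f₁,f₂) for linear maps f₁ and f₂. Commuting with (1−a³)b means that f₂α_i = α_if₁ for all i. Hence H is fully faithful.

Let Y ⊆ HV. Let V′₁ be the sum of the three coordinate projections of Y₁ to V₁, and put V′ = (V′₁,V₂) ⊆ V. Then Y° ⊆ HV′ and dim V′₁ ≤ 3 dim Y₁. If V′ lifts in ξ, then HV′ lifts in Hξ, and so Y does. The inequality follows. ∎

**The functor ρ.** Write α = (α₁,α₂,α₃): V₁ → V₂³. Put

$$\rho V=(V_2,\ V_2^3/\alpha V_1),$$

with arrows induced by the three coordinate inclusions V₂ → V₂³.

**Lemma 12.** *Let c ≥ 1. On c-expanding modules, ρ is fully faithful and preserves short exact sequences. It sends c-expanding modules to (3−1/c)-expanding modules. If the terms of ξ are c-expanding, then ℓ(ρξ) ≥ c·ℓ(ξ).*

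*Proof.* For a c-expanding module, α is injective, since (ker α,0) is a subrepresentation. Exactness now follows from the snake lemma.

A morphism ρV → ρV″ is the same as a linear map f: V₂ → V″₂ such that f⊕f⊕f carries αV₁ into αV″₁. As α is injective, this is the same as a morphism V → V″.

Let Y ⊆ ρV, so that Y₁ ⊆ V₂. Consider the subrepresentation

$$V'=(\alpha^{-1}(Y_1^3),\,Y_1)\subseteq V.$$

The map ρV′ → ρV is injective with image Y°. Since dim Y₁ ≥ c·dim V′₁, we get

$$\dim Y_2\ \ge\ 3\dim Y_1-\dim V'_1\ \ge\ (3-1/c)\dim Y_1.$$

If Y does not lift in ρξ, then V′ does not lift in ξ. In that case dim Y₁ ≥ c·dim V′₁ ≥ c·ℓ(ξ). ∎

### 5.4. Part (2)

Put G = ρ³H. The modules HV, ρHV and ρ²HV are c-expanding for c = 1, 2 and 5/2 respectively. By Lemmas 11 and 12, G is exact and fully faithful, and

$$\ell(G\xi)\ \ge\ \tfrac52\cdot2\cdot1\cdot\tfrac13\,\ell(\xi)=\tfrac53\,\ell(\xi).$$

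By the Eilenberg–Watts theorem, G ≅ M⊗_B− for the bimodule M = G(B). Since G is exact, M is right projective. Put R = S(B,M).

**Regularity.** We have ℓ(Gⁿξ₀) ≥ (5/3)ⁿ. So R is von Neumann regular by Lemma 10(b).

**No quiver.** The sequence ξ₀ does not split, because B is not semisimple. Since G is fully faithful, no Gⁿξ₀ splits. By Lemma 10(a), R is not ultramatricial.

An algebra Morita equivalent to an ultramatricial algebra is a corner of a matrix algebra over it, and so is itself ultramatricial. Hence Mod R is not equivalent to any QGr kQ.

**Simplicity and K₀.** If V has dimension vector (d₁,d₂), then GV has dimension vector (3d₁+d₂)·(5,13).

Let e₁ and e₂ be the vertex idempotents, and put K = (e₁B)³ ⊕ e₂B. The module F(e_iB) = e_iM is projective, and e_iM⊗_B V = (GV)_i. Comparing dimensions gives

$$F(e_1B)\cong K^5,\qquad F(e_2B)\cong K^{13},\qquad FK\cong K^{28}.$$

So the monoid (5.1) is the nonnegative part of ℤ[1/28]. In particular, every nonzero finitely generated projective R-module is a generator. Hence every nonzero idempotent generates R as a two-sided ideal. Since R is regular, it is simple.

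**The quadratic algebra.** The left module B has dimension vector (1,4), so dim M = 7·18 = 126. Let

$$A=k\oplus M\oplus M^2\oplus\cdots\ \cong\ T_k(M)\big/\big(mb\otimes m'-m\otimes bm'\ :\ m,m'\in M,\ b\in B\big).$$

This is a connected quadratic algebra on 126 generators, and it has finite codimension in T_B(M). An inclusion of graded algebras of finite codimension induces an equivalence of the categories QGr [AZ, Prop. 2.5]. By Proposition 3, QGr A ≃ Mod R. ∎

## 6. Proof of Theorem D

A *subshift* is a closed set Ω of right-infinite words with σΩ ⊆ Ω. Let L(Ω) be the set of finite prefixes of its elements; this set is closed under taking factors. Let A[Ω] be the monomial algebra with basis L(Ω). It is torsion-free as a right module, because every word of L(Ω) extends indefinitely to the right.

Put Ω = Ω_𝓕. If Ω is empty, then A is finite-dimensional and all three conditions hold. So assume that Ω is nonempty.

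**Lemma 13.** *QGr A ≃ QGr A[σⁿΩ] for every n ≥ 0.*

*Proof.* The algebra A[σⁿΩ] is a quotient of A. Restriction of scalars is fully faithful on the quotient categories, because it does not change submodules, quotients or torsion.

Let N be a torsion-free A-module and put $N'=NA_{\ge n}$. Then πN′ ≅ πN. Let w be a word not in L(σⁿΩ), and let u be a word of length at least n. Then uw ∉ L(Ω), so uwA is finite-dimensional by König's lemma. Since N is torsion-free, Nuw = 0. Thus N′ is an A[σⁿΩ]-module, and the functor is essentially surjective. ∎

**(3)⇒(2).** Suppose that σⁿΩ = Ω_{𝓕′} with 𝓕′ finite. Applying Lemma 13 to both 𝓕 and 𝓕′ gives

$$\operatorname{QGr}A\simeq\operatorname{QGr}\big(k\langle x_1,\dots,x_g\rangle/(\mathcal F')\big).$$

The right side is equivalent to some QGr kQ by [HS, Thm. 1.1].

**(2)⇒(1).** This is Smith's theorem.

**(1)⇒(3).** By Lemma 13, we may assume that A = A[Ω]. Take n, m and g as in Theorem A(5).

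Let x be a letter, v a word of length m, and z any word. We claim that

$$xv\in L(\sigma^n\Omega)\ \text{ and }\ vz\in L(\Omega)\quad\Longrightarrow\quad xvz\in L(\Omega).\tag{6.1}$$

Choose u of length n with uxv ∈ L(Ω). Since g commutes with multiplication, the basis tensor ux⊗v has coefficient 1 in g(u⊗xv). Hence the basis tensor ux⊗vz has coefficient 1 in g(u⊗xv)z = g(u⊗xvz). So xvz ≠ 0, which proves (6.1).

Let Y be the set of infinite words all of whose factors of length m+1 lie in L(σⁿΩ). Induction on the length of prefixes, using (6.1), gives

$$\sigma^n\Omega\subseteq Y\subseteq\Omega.\tag{6.2}$$

Let 𝒲_j be the set of words of length m+1 in L(σʲY). We claim that σʲY consists exactly of the infinite words ω all of whose factors of length m+1 lie in 𝒲_j. One inclusion is clear. For the other, such an ω lies in Y. Its prefix w of length m+1 satisfies uw ∈ L(Y) for some u of length j. Then uω ∈ Y, so ω ∈ σʲY.

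Thus each σʲY has finite type. The finite sets 𝒲_j decrease, so σʲY is independent of j for large j. By (6.2),

$$\sigma^{n+j}Y\subseteq\sigma^{n+j}\Omega\subseteq\sigma^jY.$$

For large j these three sets coincide, and so $\sigma^{n+j}\Omega$ has finite type. ∎

**Example.** Let $A=k\langle x,y\rangle/(xy^{2i+1}x: i\ge0)$. Here Ω is the even shift. It satisfies σΩ = Ω and does not have finite type. So QGr A is not a module category and does not have exact products, although the nonzero words of A form a regular language.
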